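\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt,topsep=3pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\clOm}{\overline{\Omega}}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nploc}{N^{1,p}_{\mathrm{loc}}}
\newcommand{\Dp}{D^p}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\U}{\mathscr{U}}
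\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A short proof of the barrier characterization\\
and the Kellogg property for $p$-harmonic functions\\
on unbounded sets in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\textbf{Abstract.}
Bj\"orn and Hansevi proved the Kellogg property, the barrier characterization
and the locality of boundary regularity for $p$-harmonic functions on unbounded
open sets. Their setting is a complete metric space with a doubling measure and
a $p$-Poincar\'e inequality, $1<p<\infty$. We derive all three results from one
truncation lemma for the obstacle problem. The argument does not pass through
the corresponding theorems for bounded sets, and it also gives the barrier
characterization and locality at the point at infinity.}

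\medskip

\noindent{\small\emph{Key words and phrases}: barrier, boundary regularity,
Kellogg property, metric space, obstacle problem, Perron solution,
$p$-harmonic function.}

\section{Introduction}

Consider the Dirichlet problem for the Laplace equation in a bounded open set
$\Om\subset\R^n$. A boundary point $x_0$ is regular when the Perron solutions of
all continuous data attain their prescribed value at $x_0$. By a theorem of
Lebesgue~\cite{Leb}, this happens exactly when there is a barrier at $x_0$. The
barrier is easy to find: the Perron solution of $|x-x_0|$ will do, because
$|x-x_0|$ is subharmonic and therefore bounds that solution from below.

For $p$-harmonic functions on a metric space, distance functions need not be
subharmonic, and the construction of barriers is the main difficulty. Let $X$ be
a complete metric space with a doubling measure supporting a $p$-Poincar\'e
inequality, $1<p<\infty$. Let $\Om\subset X$ be a nonempty open set with
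$\Cp(X\setm\Om)>0$. Its boundary is taken in the one-point compactification
$X^*=X\cup\{\infty\}$. Following Bj\"orn--Hansevi~\cite{BH}, we define
regularity through the upper Perron solution $\uP f$.

\begin{definition}
We call $x_0\in\bdy\Om$ \emph{regular} if $\uP f(y)\to f(x_0)$ as
$\Om\ni y\to x_0$, whenever $f\in C(\bdy\Om)$. Otherwise $x_0$ is
\emph{irregular}.
\end{definition}

Our aim is a short proof of the following result.

\begin{theorem}\label{thm-main}
Let $x_0\in\bdy\Om$, and let $G\subset X^*$ be an open set containing $x_0$.
\begin{enumerate}
\item\label{m-kellogg}
The irregular points in $\bdy\Om\setm\{\infty\}$ form a set of capacity zero
\textup{(}the Kellogg property\textup{)}.
\item\label{m-barrier}
The regularity of $x_0$ is equivalent to the existence of a barrier at $x_0$.
\item\label{m-local}
The regularity of $x_0$ with respect to $\Om$ is equivalent to its regularity
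with respect to $\Om\cap G$.
\end{enumerate}
\end{theorem}

For $x_0\ne\infty$ and $G=B(x_0,r)$ this is the main theorem of
\cite[Theorem~1.2]{BH}. The proof given there builds on the theory for bounded
sets. It uses the Kellogg property from Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS},
the barrier characterization from Bj\"orn--Bj\"orn~\cite{BB}, and the equality of
Perron and Sobolev solutions from~\cite{BBS2}. It then solves an obstacle problem
in an enlargement of $\Om$ and examines the boundary behaviour in each component
of the noncoincidence set. None of these steps is needed below, and bounded and
unbounded sets are treated together.

We use a single observation, Lemma~\ref{lem-key}: where a nonnegative obstacle
vanishes, the solution of the obstacle problem continues subharmonically across
$\bdy\Om$. With $d_z=\min\{d(\,\cdot\,,z),1\}$, we apply it to the two obstacles
\[
  (d_z-r)_+ \qquad\text{and}\qquad (r-d_{x_0})_+ .
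\]
The first gives barriers at quasievery boundary point, and so at every boundary
point of positive capacity. At the remaining points, the second shows that
$\uP d_{x_0}$ stays away from zero. Thus Lebesgue's choice of barrier works near
$x_0$ after all.

Several ingredients come from earlier work. Lemma~\ref{lem-key} and
Proposition~\ref{prop-qe} adapt to the obstacle problem the method used for the
Kellogg property in~\cite{BBS}, in which countably many solutions are extended
by a constant and then regularized. The proof of Theorem~6.2 in~\cite{BH}
already distinguishes cases according to $\Cp(\{x_0\})$. It also uses the
obstacles $d_{x_0}$ and $-\min\{d(\,\cdot\,,x_0),r\}$, together with a lower Perron
solution. Our arguments for extending a barrier and for deducing regularity from
it are the classical ones, also found there. The new step is
Proposition~\ref{prop-lower}. It does not seek one subharmonic minorant of
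$d_{x_0}$ that is positive everywhere, but only one for each point, and these
come from the same lemma as the Kellogg property.

In the nonlinear theory on $\R^n$, the Kellogg property goes back to
Hedberg~\cite{Hed} and Hedberg--Wolff~\cite{HW}. The barrier characterization is
due to Granlund--Lindqvist--Martio~\cite{GLM} for $p=n$ and to
Kilpel\"ainen~\cite{Kilp} for general $p$. The weighted case is treated in
Heinonen--Kilpel\"ainen--Martio~\cite[Chapter~9]{HKM}.

The case $x_0=\infty$ of \ref{m-barrier} and \ref{m-local} was left open
in~\cite{BH}. Bj\"orn--Bj\"orn--Li~\cite{BBL1}, \cite{BBL2} obtained it by
sphericalization under further assumptions on $X$; in~\cite{BBL2} these are
annular connectedness at large scales and a dimension condition. It is also known
when $X$ is $p$-hyperbolic, by Bj\"orn--Bj\"orn~\cite[Lemma~11.1]{BBglobal}. Here
it requires no additional assumption.

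\section{Notation and preliminaries}\label{sec-prel}

\emph{Throughout, $1<p<\infty$ and $(X,d)$ is a complete metric space. The
measure $\mu$ is a complete doubling Borel measure on $X$ which is positive and
finite on balls and supports a $p$-Poincar\'e inequality. The set
$\Om\subset X$ is open and nonempty, and $\Cp(X\setm\Om)>0$.}

\medskip

Our general reference is Bj\"orn--Bj\"orn~\cite{BBbook}. The space $\Dp(X)$
consists of the everywhere defined measurable functions $u$ having a $p$-weak
upper gradient in $L^p(X)$, and $g_u$ denotes the minimal one. We have $g_u=g_v$
a.e.\ on $\{u=v\}$, and $g_{u_+}\le g_u$ a.e. The Newtonian space is
$\Np(X)=\Dp(X)\cap L^p(X)$. For open $W\subset X$, the spaces $\Dp_0(W)$ and
$\Np_0(W)$ consist of the functions in $\Dp(X)$ and $\Np(X)$ that vanish outside
$W$. The Sobolev capacity $\Cp$ is countably subadditive and positive on balls,
and \emph{q.e.}\ means outside a set of capacity zero.

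The space $X$ is proper, separable and quasiconvex
\cite[Proposition~3.1 and Theorem~4.32]{BBbook}. Hence it is connected, and the
components of its open subsets are open and path connected. Moreover,
\begin{equation}\label{eq-conn}
  X\setm\{x_0\}\text{ is connected if }\Cp(\{x_0\})=0 .
\end{equation}
Indeed, Lemma~4.5 in \cite{BBbook} says that if the complement of a nonempty open
set has positive capacity, then so has its boundary in $X$. A component of
$X\setm\{x_0\}$ has no boundary point in $X$ other than $x_0$, so its complement
cannot contain a second component.

From now on closures and boundaries are taken in $X^*$. Thus $\clOm$ and
$\bdy\Om$ are compact, and they contain $\infty$ when $\Om$ is unbounded. Let
$\F$ be the class of bounded continuous functions in $\Dp(X)$. Fix $a\in X$ and put
\[
  d_z=\min\{d(\,\cdot\,,z),1\}\quad\text{for }z\in X,
  \qquad d_\infty=e^{-d(\,\cdot\,,a)} .
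\]
Each of these functions extends continuously to $X^*$ and vanishes only at the
point in its index. They all belong to $\F$. For $d_\infty$, note that it is an
upper gradient of itself and that $\mu(B(a,r))$ grows at most polynomially in $r$.

\section{The obstacle problem and superharmonic functions}\label{sec-obst}

Let $W\subset X$ be open. A function $u\in\Nploc(W)$ is a \emph{superminimizer}
in $W$ if
\[
  \int_{\phi\ne0}g_u^p\,d\mu\le\int_{\phi\ne0}g_{u+\phi}^p\,d\mu
  \quad\text{whenever }0\le\phi\in\Np_0(W).
\]
It is \emph{$p$-harmonic} if it is continuous and the inequality holds for all
$\phi\in\Np_0(W)$.

A lower semicontinuous $u\colon W\to(-\infty,\infty]$, not identically $\infty$
in any component, is \emph{superharmonic} if it has the following property.
Whenever $V\Subset W$ is open and nonempty, $\Cp(X\setm V)>0$, and $h$ is a
Lipschitz function on $\overline V$ with $h\le u$ on $\bdy V$, the $p$-harmonic
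function in $V$ with Sobolev boundary values $h$ is at most $u$ in $V$. The
negatives of superharmonic functions are called \emph{subharmonic}.

We use the following standard facts.

\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S-basic}
Superharmonicity is preserved by restriction to open subsets, by finite minima,
and by $u\mapsto\alpha u+\beta$ with $\alpha>0$ and $\beta\in\R$. A superharmonic
function that attains its minimum in a connected open set is constant there
\cite[Lemma~9.3, Corollary~9.10 and Theorem~9.13]{BBbook}.
\item\label{S-reg}
If $u$ is a superminimizer, then $u^*(x):=\lim_{r\to0}\essinf_{B(x,r)}u$ is
superharmonic and $u^*=u$ q.e. See Kinnunen--Martio~\cite{KM} or
\cite[Theorem~8.22 and Proposition~9.4]{BBbook}. In particular, $p$-harmonic
functions are superharmonic.
\item\label{S-paste}
(Pasting.) Let $u$ be superharmonic in an open set $V\subset\Om$, and let
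$m\in\R$. If the function equal to $\min\{u,m\}$ in $V$ and to $m$ in
$\Om\setm V$ is lower semicontinuous, then it is superharmonic in $\Om$
\cite[Lemma~10.27]{BBbook}.
\item\label{S-obst}
For $f\in\F$, the energy $\int_\Om g_w^p\,d\mu$ has a unique continuous
minimizer $Rf$ in the class
\[
  \K_f=\{w\in\Dp(\Om): w-f\in\Dp_0(\Om)\text{ and }w\ge f\text{ q.e.\ in }\Om\}.
\]
It is superharmonic in $\Om$, and $Rf\le Rh$ if $f\le h\in\F$. See
Hansevi~\cite[Theorems~3.4, 4.1 and~4.4, Proposition~3.9 and Lemma~4.2]{Han1}.
\end{enumerate}

By continuity, $Rf\ge f$ everywhere in $\Om$. By uniqueness, $Rc=c$ and
$R(f+c)=Rf+c$ for constants $c$.

\begin{lemma}\label{lem-key}
Let $f\in\F$ and $M>0$ satisfy $0\le f\le M$. Assume that $f=0$ in a nonempty
open set $W\subset X$.
\begin{enumerate}
\item\label{key-qe}
For q.e.\ $x\in W\cap\bdy\Om$ we have $\lim_{\Om\ni y\to x}Rf(y)=0$.
\item\label{key-strict}
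If $W$ is connected and $\Cp(W\setm\Om)>0$, then
$\limsup_{\Om\ni y\to x}Rf(y)<M$ for every $x\in W\cap\clOm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=Rf$ in $\Om$ and $u=f$ in $X\setm\Om$. Then $u\in\Dp(X)$ and
$f\le u\le M$, so that $u\in\Nploc(X)$. We claim that $-u$ is a superminimizer
in $W$.

Let $0\le\phi\in\Np_0(W)$ and $w=(u-\phi)_+\in\Dp(X)$. In $W$ we have
$f=0\le w\le u$, and outside $W$ we have $w=u$. So $f\le w\le u$ in all of $X$.
In particular $w=u=f$ outside $\Om$. Hence $w|_\Om\in\K_f$ and
$\int_X g_u^p\,d\mu\le\int_X g_w^p\,d\mu<\infty$. Since $w=u$ where $\phi=0$, it
follows that
\[
  \int_{\phi\ne0}g_u^p\,d\mu\le\int_{\phi\ne0}g_w^p\,d\mu
  \le\int_{\phi\ne0}g_{u-\phi}^p\,d\mu ,
\]
which proves the claim.

By \ref{S-reg}, $v:=-(-u)^*$ is subharmonic in $W$, and $v=u=0$ q.e.\ in
$W\setm\Om$. Also $v\le M$, and $v=Rf$ in $W\cap\Om$ because $Rf$ is continuous.
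As $v$ is upper semicontinuous,
\[
  0\le\limsup_{\Om\ni y\to x}Rf(y)\le v(x)\quad\text{for }x\in W\cap\clOm .
\]
This gives \ref{key-qe}. In \ref{key-strict}, $v$ vanishes somewhere in the
connected set $W$, so $v<M$ throughout $W$ by \ref{S-basic}.
\end{proof}

\begin{proposition}\label{prop-qe}
For q.e.\ $x_0\in\bdy\Om\setm\{\infty\}$,
\[
  \lim_{\Om\ni y\to x_0}Rd_{x_0}(y)=0 .
\]
\end{proposition}

\begin{proof}
Let $Z\subset X$ be countable and dense. For $z\in Z$ and rational $r>0$, the
function $f_{z,r}=(d_z-r)_+\in\F$ vanishes in $B(z,r)$. By
Lemma~\ref{lem-key}\,\ref{key-qe} there is a set $E$, with $\Cp(E)=0$ and
independent of $z$ and $r$, such that $Rf_{z,r}$ tends to $0$ at each point of
$(B(z,r)\cap\bdy\Om)\setm E$.

Let $x_0\in\bdy\Om\setm(E\cup\{\infty\})$. Given a rational $r>0$, choose
$z\in Z\cap B(x_0,r)$. Then $d_{x_0}\le d_z+r\le f_{z,r}+2r$, and so
$0\le Rd_{x_0}\le Rf_{z,r}+2r$. Thus
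$\limsup_{\Om\ni y\to x_0}Rd_{x_0}(y)\le2r$. Now let $r\to0$.
\end{proof}

\section{Perron solutions}\label{sec-perron}

For $f\in C(\bdy\Om)$, the upper class $\U_f$ consists of the superharmonic
functions $u$ in $\Om$ that are bounded below and satisfy
$\liminf_{\Om\ni y\to x}u(y)\ge f(x)$ at every $x\in\bdy\Om$. The lower class is
$\LL_f=\{-u:u\in\U_{-f}\}$. The \emph{upper} and \emph{lower Perron solutions} are
\[
  \uP f=\inf_{u\in\U_f}u
  \qquad\text{and}\qquad
  \lP f=\sup_{u\in\LL_f}u=-\uP(-f).
\]
We need two facts about them. First, $\lP f\le\uP f$, by
Hansevi~\cite[Corollary~6.3]{Han2}. Second, $\uP f$ is $p$-harmonic, by
\cite[Theorem~4.1]{BBS2}, whose proof is local and does not require $\Om$ to be
bounded.

The next estimate replaces the subharmonicity of the Euclidean distance.

\begin{proposition}\label{prop-lower}
Let $x_0\in\bdy\Om$, and assume that $x_0=\infty$ or $\Cp(\{x_0\})=0$. Then
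\[
  \liminf_{\Om\ni y\to x}\uP d_{x_0}(y)>0
  \quad\text{for every }x\in\clOm\setm\{x_0,\infty\}.
\]
\end{proposition}

\begin{proof}
The open set $Y=X\setm\{x_0\}$ is connected, by \eqref{eq-conn} if
$x_0\ne\infty$, and $\Cp(Y\setm\Om)>0$. Fix $x$. For rational $r$ with
$0<r<d_{x_0}(x)$, let $W_r$ be the component of $\{y\in X:d_{x_0}(y)>r\}$ that
contains $x$. Every point of $Y$ is joined to $x$ by a path in $Y$, and
$d_{x_0}$ has a positive minimum on that path. So the sets $W_r$ cover $Y$, and
we can choose $r$ with $\Cp(W_r\setm\Om)>0$.

The function $f=(r-d_{x_0})_+\in\F$ vanishes in $W_r$, and $0\le f\le r$. Since
$r-Rf$ is subharmonic and $r-Rf\le r-f\le d_{x_0}$ in $\Om$, it belongs to
$\LL_{d_{x_0}}$. Therefore
\[
  \uP d_{x_0}\ge\lP d_{x_0}\ge r-Rf\quad\text{in }\Om ,
\]
and Lemma~\ref{lem-key}\,\ref{key-strict}, with $M=r$ and $W=W_r$, completes the
proof.
\end{proof}

The assumption on $x_0$ cannot be omitted. If $\Om=(0,\infty)\subset\R$ and
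$x_0=0$, then $\min\{\eps x,1\}\in\U_{d_0}$ for all $\eps>0$, and so
$\uP d_0\equiv0$.

\section{Barrier characterization of regular points}\label{sec-barrier}

\begin{definition}
A \emph{barrier} at $x_0\in\bdy\Om$ is a superharmonic function $u$ in $\Om$ with
\[
  \lim_{\Om\ni y\to x_0}u(y)=0
  \qquad\text{and}\qquad
  \liminf_{\Om\ni y\to x}u(y)>0\quad\text{for }x\in\bdy\Om\setm\{x_0\}.
\]
\end{definition}

We extend a barrier $u$ to $\bdy\Om$ by these lower limits. It is then lower
semicontinuous on the compact set $\clOm$, and in particular bounded below.

Since $Rd_{x_0}$ is continuous, superharmonic and at least $d_{x_0}$,
Proposition~\ref{prop-qe} shows that
\begin{equation}\label{eq-qe-barrier}
  Rd_{x_0}\text{ is a positive continuous barrier at q.e.\ }
  x_0\in\bdy\Om\setm\{\infty\}.
\end{equation}

\begin{theorem}\label{thm-barrier}
Let $x_0\in\bdy\Om$, let $G\subset X^*$ be an open set containing $x_0$, and put
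$V=\Om\cap G$. The following statements are equivalent.
\begin{enumerate}
\item\label{b-reg} $x_0$ is regular with respect to $\Om$.
\item\label{b-bar} $\Om$ admits a barrier at $x_0$.
\item\label{b-pos} $\Om$ admits a positive continuous barrier at $x_0$.
\item\label{b-posV} $V$ admits a positive continuous barrier at $x_0$.
\item\label{b-regV} $x_0$ is regular with respect to $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{b-pos} $\Rightarrow$ \ref{b-bar} This is immediate.

\smallskip

\ref{b-bar} $\Rightarrow$ \ref{b-reg}
Let $u$ be a barrier, $f\in C(\bdy\Om)$ and $\eps>0$. On the compact set
$\{x\in\bdy\Om:f(x)\ge f(x_0)+\eps\}$, the function $u$ is bounded away from
zero, and on the rest of $\bdy\Om$ it is nonnegative. Hence
$f(x_0)+\eps+Cu\in\U_f$ for large $C$. Letting $\eps\to0$, we obtain
$\limsup_{\Om\ni y\to x_0}\uP f(y)\le f(x_0)$. The same inequality for $-f$,
together with $\uP f\ge\lP f=-\uP(-f)$, gives
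$\liminf_{\Om\ni y\to x_0}\uP f(y)\ge f(x_0)$.

\smallskip

\ref{b-pos} $\Rightarrow$ \ref{b-posV} Restrict the barrier to $V$.

\smallskip

\ref{b-posV} $\Rightarrow$ \ref{b-pos}
Let $u$ be the barrier in $V$. Choose a real $m>0$ such that $u\ge m$ on the
compact set $\overline V\setm G$, which does not contain $x_0$. The function
equal to $\min\{u,m\}$ in $V$ and to $m$ in $\Om\setm V$ is then continuous, and
hence superharmonic by \ref{S-paste}. It tends to $0$ at $x_0$ and has a positive
lower limit at every other point of $\clOm$.

\smallskip

\ref{b-reg} $\Rightarrow$ \ref{b-pos}
If $x_0\ne\infty$ and $\Cp(\{x_0\})>0$, then $x_0$ cannot lie in the exceptional
set in \eqref{eq-qe-barrier}, and we are done. Otherwise consider the
$p$-harmonic function $u=\uP d_{x_0}$. It tends to $0$ at $x_0$ by regularity,
and it has a positive lower limit at every point of $\clOm\setm\{x_0,\infty\}$ by
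Proposition~\ref{prop-lower}. If $x_0=\infty$, then $u$ is the required barrier.
If $x_0\ne\infty$, then $u$ is a positive continuous barrier for
$\Om\cap B(x_0,1)$, and we apply \ref{b-posV} $\Rightarrow$ \ref{b-pos} with
$G=B(x_0,1)$.

\smallskip

\ref{b-posV} $\Leftrightarrow$ \ref{b-regV}
The set $V$ satisfies the standing assumptions on $\Om$, and $x_0\in\bdy V$. So
this is \ref{b-pos} $\Leftrightarrow$ \ref{b-reg} for $V$.
\end{proof}

\begin{remark}
Theorem~6.2 in \cite{BH} also provides, when $x_0\ne\infty$ and $G$ is a ball, a
continuous barrier in $V$ that dominates $d(\,\cdot\,,x_0)$. This is not needed
for Theorem~\ref{thm-main}, but it follows easily. Let $u$ be as in \ref{b-posV}
and let $D=\sup_V d(\,\cdot\,,x_0)$. Choose $C_j>0$ with $C_ju\ge D$ in
$V\setm B(x_0,1/j)$, and set
\[
  w=\min\Bigl\{D,\ \inf_{j\ge1}\,(1/j+C_ju)\Bigr\}.
\]
Every term dominates $d(\,\cdot\,,x_0)$ in $V$, and $w$ tends to $0$ at $x_0$.
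Outside $B(x_0,1/k)$ the terms with $j\ge k$ can be omitted. Thus on each compact
subset of $V$, $w$ is a finite minimum of functions that are continuous and
superharmonic in $V$. So $w$ is itself continuous and superharmonic.
\end{remark}

\section{The Kellogg property}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By \eqref{eq-qe-barrier} there is a barrier at q.e.\ point of
$\bdy\Om\setm\{\infty\}$, and each such point is regular by
Theorem~\ref{thm-barrier}. This proves \ref{m-kellogg}. Parts \ref{m-barrier} and
\ref{m-local} are contained in Theorem~\ref{thm-barrier}.
\end{proof}

\end{document}
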